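# A Short Comparison of Heat Kernels on Euclidean Complexes and Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this note we consider a Euclidean polyhedral complex on which a finitely generated group acts with compact quotient. Pivarski showed that for large times the heat kernel on the complex decays like the return probability of the random walk on the group. We give a short proof, which applies at each point of the complex and treats all groups at once. We use the wave equation to replace a point mass by a compactly supported function. We then compare the spectral projections of this function with those of the point mass at the identity of the group. No Harnack inequality, Gaussian bound or Følner sequence is needed.

## 1. Setup for Complexes and Heat Kernels

### 1.1 Introduction

We will give a direct proof that the large time decay of the heat kernel on a periodic Euclidean complex is determined by its group.

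A Euclidean complex $X$ is a space assembled from convex polytopes by identifying faces. Its faces of dimension at most $k$ make up the skeleton $X^{(k)}$, which has a heat kernel $h^k_t(x,y)$ of its own. For example, the tiling of $\mathbb R^3$ by unit cubes has a grid of edges as its 1-skeleton and a system of walls as its 2-skeleton, and $\mathbb Z^3$ acts on both. For a group $G$ with a finite symmetric generating set $S$, we write $p_m(e,e)$ for the probability that simple random walk is back at the identity after $m$ steps.

**Theorem 1.1.** *Let $X$ be a connected admissible Euclidean complex of dimension $n$. Let a finitely generated group $G$ act properly on $X$ by isomorphisms of the complex, with finitely many orbits of polytopes. There is a constant $C$ such that for $1\le k\le n$, $x\in X^{(k)}$ and $t\ge1$,*
$$
C^{-1}\,p_{2\lceil Ct\rceil}(e,e)\ \le\ h^k_t(x,x)\ \le\ C\,p_{2\lceil t/C\rceil}(e,e).
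$$

Taking the supremum over $x$ gives $\sup_x h^k_t(x,x)\approx p_{2\lceil t\rceil}(e,e)$, the main result of Pivarski's thesis [Piv]. There $G$ is identified with an orbit. We also allow finite stabilizers.

The proof in [Piv] follows the one that Pittet and Saloff-Coste [PS] gave for manifolds. It first uses Whitney covers to obtain a Poincaré inequality on all small balls (see also [PivS]). Theorems of Sturm [St] then supply Gaussian bounds and a parabolic Harnack inequality. Nonamenable groups are handled by Kesten's theorem, and amenable groups by Dirichlet eigenvalues and exit estimates on Følner sets.

For manifolds there is a second route. Efremov [Ef] compared the spectral distributions of the Riemannian and combinatorial Laplacians; see also Gromov and Shubin [GS], Lück [Lü, Section 2.4], and Bendikov, Pittet and Sauer [BPS]. This avoids Følner sets. However, it controls the integral of $h_t(x,x)$ over a fundamental domain, and a further estimate, such as the Harnack inequality, is needed to reach point values. On a complex, that inequality is the expensive step.

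We work at one point $x$ from the start. We construct a compactly supported function $\psi_x$ of integral one whose heat flow decays like $h_t(x,x)$. We then use $\psi_x$ itself as the weight with which functions on $X$ are averaged into functions on $G$. The theorem becomes a comparison of two vectors, and both directions come from the same computation.

The individual tools are known. Lemma 2.1 is Nash's argument [Na]. Localizing functions of the Laplacian by the wave equation is the method of Cheeger, Gromov and Taylor [CGT], developed in general settings by Sikora [Si]. The maps between $X$ and $G$ are modeled on those of Kanai [Ka] and Coulhon and Saloff-Coste [CS], which [Piv] also uses. Proposition 4.1 adapts the spectral comparison of [Ef, GS] to single vectors. Identity (4.1) is the trace property of the von Neumann trace, which [PS] uses to change generating sets. Our contribution is the choice of $\psi_x$ as the averaging weight, which lets these tools prove the theorem with no local regularity theory.

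In section one we fix the setting. In section two we construct $\psi_x$. In section three we move functions between $X$ and $G$, and in section four we compare the heat kernels.

### 1.2 Geometry of X

Throughout, $X$ is a connected, locally finite complex of compact convex Euclidean polytopes, glued isometrically along faces. Every polytope is a face of an $n$-dimensional one, and we call the $n$-dimensional polytopes *cells*. We write $d$ for the path metric, $B(x,r)$ for its open balls, and $\mu$ for the measure that is Lebesgue measure on each cell.

**Definition 1.2.** A union of cells is *chainable* if any two of its cells are joined by a finite sequence of its cells in which consecutive ones share an $(n-1)$-face.

Admissibility implies that $X\setminus X^{(n-2)}$ is connected, so $X$ is chainable. This is the only consequence of admissibility that we use, and it passes to the skeletons. Indeed, if $n\ge2$, the $(n-1)$-faces of one cell are chained through $(n-2)$-faces, because the edge graph of the dual polytope is connected. Consecutive cells share an $(n-1)$-face, so $X^{(n-1)}$ is chainable, and we continue by induction. The hypotheses on the action also pass to the skeletons. **It is therefore enough to treat $k=n$ for a chainable complex.**

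The action is *proper* if each compact set meets only finitely many of its translates, counted with multiplicity. Closed balls in $X$ are compact by the Hopf–Rinow theorem, since $X$ is a locally compact length space with a cocompact isometry group. There are finitely many shapes of cells, so shrinking a cell $\sigma$ toward one of its points gives a constant $\theta>0$ with
$$
\mu\{y\in\sigma:|y-x|<r\}\ge\theta r^n\qquad(x\in\sigma,\ 0<r\le1). \tag{1.1}
$$

### 1.3 Analysis on X

**Notation 1.3.** Functions are real valued. We write $\|\cdot\|$ for the $L^2$ or $\ell^2$ norm, $\|\cdot\|_V$ for the $L^2$ norm on $V$, and $f_V$ for the average of $f$ on $V$. The positive constants $c,C$ may change from line to line. They never depend on the point $x$.

Let $\mathcal E(f)=\int|\nabla f|^2d\mu$ for compactly supported Lipschitz functions $f$. This form is closable because the weak gradient on each cell is a closed operator. Its closure is a Dirichlet form, whose domain we call $\mathcal F$. Multiplication by a bounded Lipschitz function preserves $\mathcal F$ and obeys the product rule.

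Let $\Delta\ge0$ be the associated operator. The semigroup $H_t=e^{-t\Delta}$ contracts the $L^1$ norm [FOT]. The spectral projections $P_\lambda=\mathbf 1_{[0,\lambda]}(\Delta)$ satisfy
$$
\mathcal E(P_\lambda f)\le\lambda\|P_\lambda f\|^2,\qquad \|f-P_\lambda f\|^2\le\mathcal E(f)/\lambda. \tag{1.2}
$$

A bounded operator $A:L^2\to L^\infty$ has a kernel: $Af(x)=\langle f,A(x,\cdot)\rangle$, with $\|A(x,\cdot)\|\le\|A\|_{2\to\infty}$ for almost every $x$. If $V$ is bounded on $L^2$, the kernel of $AV$ is $V^*A(x,\cdot)$. By Lemma 2.1 below, $H_t$ has a kernel $h_t$, and its diagonal is
$$
h_t(x,x)=\|h_{t/2}(x,\cdot)\|^2 .
$$
We prove our bounds for each $t$ and almost every $x$. For the continuous version of the kernel, which is the one in [Piv], they then hold at every $x$. Continuity plays no other role.

We take two standard inequalities from Euclidean analysis. If $V\subset\mathbb R^n$ is an $n$-dimensional convex polytope, $\tau$ is an $(n-1)$-face of $V$, and $f\in W^{1,2}(V)$, then
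$$
\|f-f_V\|_V\le\operatorname{diam}(V)\,\|\nabla f\|_V, \tag{1.3}
$$
$$
\|f\|_{L^2(\tau)}\le C_V\big(\|f\|_V+\|\nabla f\|_V\big). \tag{1.4}
$$
These are the Poincaré inequality for convex sets [Be] and the trace inequality [EG, Section 4.3].

## 2. Local Estimates on X

In this section we use only (1.1) and the compactness of closed balls. Constants depend only on $n$ and $\theta$.

### 2.1 The heat equation and the wave equation

**Lemma 2.1.** *We have $\|H_t\|_{2\to\infty}\le C(1+t^{-n/4})$ and $\|(1+\Delta)^{-n/2}\|_{2\to\infty}\le C$.*

*Proof.* Let $0<r\le1$. Cut each cell into the Voronoi regions of a maximal $r$-separated subset of that cell. Each region is a convex polytope of diameter at most $2r$, and by (1.1) its volume is at least $\theta(r/2)^n$. Summing (1.3) over the regions gives, with $C_1=2^n/\theta$,
$$
\|f\|^2\le4r^2\mathcal E(f)+C_1r^{-n}\|f\|_1^2\qquad(f\in\mathcal F\cap L^1).
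$$
Now let $f\in L^2$ with $\|f\|_1\le1$, and put $y(t)=\|H_tf\|^2$, so that $y'=-2\mathcal E(H_tf)\le0$. As long as $y\ge2C_1$, we may apply the inequality to $H_tf$ with $r^n=2C_1/y$. This gives $y'\le-cy^{1+2/n}$. Hence $y(t)\le\max(2C_1,Ct^{-n/2})$, and the first claim follows by duality. The second follows from
$$
(1+\Delta)^{-n/2}=\frac1{\Gamma(n/2)}\int_0^\infty t^{n/2-1}e^{-t}H_t\,dt. \qquad\square
$$

The next lemma is the classical energy proof that waves travel with speed at most one.

**Lemma 2.2.** *If $f\in\mathcal F$ is constant on $B(z,r)$ and $0\le s<r$, then $\cos(s\sqrt\Delta)f$ equals the same constant on $B(z,r-s)$.*

*Proof.* Let $w(s,y)=(r-s-d(z,y))_+^2$. With a dot for $\partial_s$, we have $|\nabla w|\le-\dot w$. For any $f\in\mathcal F$ put
$$
u(s)=\cos(s\sqrt\Delta)f,\qquad I(s)=\int w\,(\dot u^2+|\nabla u|^2)\,d\mu .
$$
If $f=P_\lambda f$ for some $\lambda$, then $u$ is a smooth curve in $\mathcal F$ and $\ddot u=-\Delta u$. Testing this equation against $w\dot u$ gives
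$$
I'(s)=\int\Big(\dot w\,(\dot u^2+|\nabla u|^2)-2\dot u\,\nabla u\cdot\nabla w\Big)d\mu\le0 .
$$
Thus $I(s)\le I(0)$. Since $\|\dot u\|^2+\mathcal E(u)=\mathcal E(f)$, this inequality extends by density to all $f\in\mathcal F$.

If $f$ is constant on $B(z,r)$, then $I(0)=0$. So $\dot u(s')=0$ on $B(z,r-s)$ for $0\le s'\le s$, and we integrate in $s'$. $\square$

### 2.2 Replacing a point by a function

**Proposition 2.3.** *There are functions $\psi_x\in\mathcal F$ such that, for almost every $x$:*

*(a) $\psi_x$ vanishes outside $B(x,n+2)$, and $\int\psi_x\,d\mu=1$;*

*(b) $\|\psi_x\|^2+\mathcal E(\psi_x)\le C$;*

*(c) $\langle H_t\psi_x,\psi_x\rangle\le h_t(x,x)$ for $t>0$, and $h_t(x,x)\le C\langle H_{t/2}\psi_x,\psi_x\rangle$ for $t\ge1$.*

*Proof.* Let
$$
\Phi(\lambda)=3\int_0^1(1-s)^2\cos(s\sqrt\lambda)\,ds=\frac{6(\sqrt\lambda-\sin\sqrt\lambda)}{\lambda^{3/2}} .
$$
The first expression shows that $\Phi\le\Phi(0)=1$. The second shows that $c\le(1+\lambda)\Phi(\lambda)\le C$ on $[0,\infty)$. We define $\psi_x$ to be the kernel of $\Phi(\Delta)^n$ at $x$.

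Let $\rho_x$ be the kernel of $(1+\Delta)^{-n/2}$. Then $\|\rho_x\|\le C$ by Lemma 2.1, and
$$
\psi_x=(1+\Delta)^{n/2}\Phi(\Delta)^n\rho_x,\qquad h_{t/2}(x,\cdot)=(1+\Delta)^{n/2}H_{t/2}\,\rho_x .
$$
By the spectral theorem, (b) follows from the boundedness of $(1+\lambda)^{n+1}\Phi(\lambda)^{2n}$. In the same way, (c) follows from $ce^{-\lambda/2}\le\Phi(\lambda)^{2n}\le1$.

For (a), fix $z\in X$ and let $Z=\{y:d(z,y)\le n+1\}$. The operator $\Phi(\Delta)$ is an average of the operators $\cos(s\sqrt\Delta)$ with $0\le s\le1$. So if $f\in\mathcal F$ is constant on $Z$, then $n$ applications of Lemma 2.2 show that $\langle f,\psi_x\rangle$ equals that constant for almost every $x\in B(z,1)$.

Apply this to a countable dense subset of $L^2(X\setminus Z)$ consisting of Lipschitz functions with compact support in $X\setminus Z$. We find that, for almost every $x\in B(z,1)$, the function $\psi_x$ vanishes outside $Z\subset B(x,n+2)$. Applying it next to one function that equals $1$ on $Z$ gives $\int\psi_x\,d\mu=1$. Countably many balls $B(z,1)$ cover $X$. $\square$

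Note that we do not need $\psi_x$ to be nonnegative.

### 2.3 Small times

The thesis [Piv] also contains a small time estimate, under bounds on angles, edge lengths and degrees. We do not need it, but Proposition 2.3 yields a version whose hypotheses are volume bounds instead. This subsection is not used later.

**Corollary 2.4.** *Suppose in addition that $\mu(B(x,r))\le\Theta r^n$ for all $x$ and all $r\le1$. Given $t_0>0$, we have $ct^{-n/2}\le h_t(x,x)\le Ct^{-n/2}$ for $0<t\le t_0$, with constants depending only on $n,\theta,\Theta,t_0$.*

*Proof.* The upper bound is Lemma 2.1. For the lower bound, let $t_1=(n+2)^2t_0$ and divide all lengths by $\varepsilon=\sqrt{t/t_1}$. The new complex satisfies (1.1) with the same $\theta$, and its balls of radius $n+2$ have volume at most $\Theta(n+2)^n$. Its functions $\psi_x$ therefore satisfy $\|\psi_x\|\ge c$, by (a) and Cauchy–Schwarz. Its heat kernel at time $t_1$ is $\varepsilon^nh_t$. By (c), Jensen's inequality and (b),
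$$
\varepsilon^nh_t(x,x)\ge\|\psi_x\|^2\exp\big(-t_1\mathcal E(\psi_x)/\|\psi_x\|^2\big)\ge c. \qquad\square
$$

## 3. Setup for the Group

The group acts on functions on $X$ and on $G$ by left translation, $(gf)(y)=f(g^{-1}y)$. Let $\delta\in\ell^2(G)$ be the indicator of $e$. For $a\in\ell^2(G)$ put
$$
La(g)=a(g)-\frac1{|S|}\sum_{s\in S}a(gs),\qquad
E(a)=\langle La,a\rangle=\frac1{2|S|}\sum_{g\in G,\,s\in S}|a(gs)-a(g)|^2 .
$$
Then $0\le L\le2$, and $p_m:=p_m(e,e)=\langle(1-L)^m\delta,\delta\rangle$. In particular $p_{2m}$ is nonincreasing in $m$. The projections $Q_\lambda=\mathbf 1_{[0,\lambda]}(L)$ satisfy (1.2) with $E$ in place of $\mathcal E$. Both $P_\lambda$ and $Q_\lambda$ commute with $G$.

### 3.1 Discrete and continuous time on G

The following comparison is standard. As in [Piv], we control the negative spectrum of $1-L$ by using $p_{2m-1}\ge0$.

**Lemma 3.1.** *Let $v(t)=\langle e^{-tL}\delta,\delta\rangle$ and $b=4+2\log|S|$. For $t>0$,*
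$$
\tfrac12\,p_{2\lceil t\rceil}\le v(t)\le2|S|\,p_{2\lceil t/b\rceil}.
$$

*Proof.* Let $m=\lceil t\rceil$. On $[0,2]$ we have $(1-\lambda)^{2m-1}(2-\lambda)\le2e^{-t\lambda}$, since the left side is nonpositive for $\lambda\ge1$. Hence $p_{2m}\le p_{2m}+p_{2m-1}\le2v(t)$.

Now let $m=\lfloor t/b\rfloor$. Treating $\lambda\le\frac12$ and $\lambda>\frac12$ separately gives $e^{-t\lambda}\le(1-\lambda)^{2m}+|S|^{-m}$. Hence $v(t)\le p_{2m}+|S|^{-m}$. The walk can take a step and undo it, so $p_{2j+2}\ge p_{2j}/|S|$ for every $j$. Thus $|S|^{-m}\le p_{2m}\le|S|\,p_{2\lceil t/b\rceil}$. $\square$

### 3.2 Moving functions between X and G

Fix a ball $B(o,R)$ whose translates cover $X$. Fix a finite chainable union of cells $U$ that contains $B(so,R+n+2)$ for every $s\in S\cup\{e\}$. The set $D=\{\gamma\in G:\gamma U\cap U\ne\emptyset\}$ is finite, and each point lies in $gU$ for at most $|D|$ elements $g$.

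Let $\chi_0=(R+1-d(o,\cdot))_+$ and $\chi=\chi_0/\sum_g g\chi_0$. Then $\chi$ is Lipschitz and supported in $U$, with $0\le\chi\le1$ and $\sum_g g\chi=1$.

From now on, fix $x\in B(o,R)$ for which Proposition 2.3 holds, and write $\psi=\psi_x$. Note that $\psi$ and its translates $s\psi$, $s\in S$, vanish outside $U$.

**Definition 3.2.** Let $T:L^2(X)\to\ell^2(G)$ and $J:\ell^2(G)\to L^2(X)$ be given by
$$
Tf(g)=\langle f,g\psi\rangle,\qquad Ja=\sum_{g\in G}a(g)\,g\chi .
$$

Both maps commute with $G$, and $T^*\delta=\psi$. By Cauchy–Schwarz, $\|T\|^2\le|D|\,\|\psi\|^2\le C$ and $\|J\|^2\le\int\chi\,d\mu$. The next lemma says that these maps are nearly inverse to each other on functions of small energy.

**Lemma 3.3.** *For $f\in\mathcal F$ and $a\in\ell^2(G)$ we have $Ja\in\mathcal F$ and*
$$
E(Tf)+\|f-JTf\|^2\le C\,\mathcal E(f),\qquad
\mathcal E(Ja)+\|a-TJa\|^2\le C\,E(a).
$$

*Proof.* Let $\tau$ be an $(n-1)$-face of a cell $\sigma$. By (1.3) and (1.4), $|f_\sigma-f_\tau|\le C\|\nabla f\|_\sigma$. The average $f_\tau$ is the same from every cell containing $\tau$; this is clear for Lipschitz $f$ and passes to $\mathcal F$ by (1.4). Fix a cell $\sigma_0\subset U$. Adding these inequalities along chains in $U$ and using (1.3) again gives
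$$
\|f-f_{\sigma_0}\|_U\le C\|\nabla f\|_U .
$$
Since $\int\psi\,d\mu=1$, we have $|Tf(e)-f_{\sigma_0}|=|\langle f-f_{\sigma_0},\psi\rangle|\le C\|\nabla f\|_U$. So we may replace $f_{\sigma_0}$ by $Tf(e)$. Translating and summing over $G$ gives
$$
\sum_g\|f-Tf(g)\|_{gU}^2\le C\,\mathcal E(f).
$$
This proves the first inequality, because
$$
Tf(gs)-Tf(g)=\langle f-Tf(g),\,gs\psi\rangle
\qquad\text{and}\qquad
|f-JTf|^2\le\sum_g|f-Tf(g)|^2\,g\chi .
$$

For the second inequality, first let $a$ have finite support. On $gU$ we have
$$
Ja-a(g)=\sum_{\gamma\in D}\big(a(g\gamma)-a(g)\big)\,g\gamma\chi .
$$
Therefore
$$
\sum_g\Big(\|\nabla Ja\|_{gU}^2+\|Ja-a(g)\|_{gU}^2\Big)
\le C\sum_{\gamma\in D}\sum_g|a(g\gamma)-a(g)|^2\le C\,E(a),
$$
where in the last step we write each $\gamma\in D$ as a word in $S$. Since $TJa(g)-a(g)=\langle Ja-a(g),g\psi\rangle$, the second inequality follows. It extends to all $a\in\ell^2(G)$ because $E$ is bounded and $\mathcal E$ is closed. $\square$

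## 4. Comparing the Two Heat Kernels

### 4.1 Spectral projections

If a bounded operator $M$ on $\ell^2(G)$ commutes with $G$, then $(M^*\delta)(g)=\langle\delta,gM\delta\rangle=(M\delta)(g^{-1})$. Hence
$$
\|M\delta\|=\|M^*\delta\|. \tag{4.1}
$$

**Proposition 4.1.** *There are constants $C$ and $K$ such that for all $\lambda>0$,*
$$
\|P_\lambda\psi\|\le C\,\|Q_{K\lambda}\delta\|
\qquad\text{and}\qquad
\|Q_\lambda\delta\|\le C\,\|P_{K\lambda}\psi\| .
$$

*Proof.* Let $f=P_\lambda\psi$ and $a=Q_\lambda\delta$. By (1.2) and Lemma 3.3,
$$
\|f-JQ_{K\lambda}Tf\|\le\|f-JTf\|+\|J\|\sqrt{\frac{E(Tf)}{K\lambda}}
\le C_0\big(\lambda^{1/2}+K^{-1/2}\big)\|f\|,
$$
$$
\|a-TP_{K\lambda}Ja\|\le\|a-TJa\|+\|T\|\sqrt{\frac{\mathcal E(Ja)}{K\lambda}}
\le C_0\big(\lambda^{1/2}+K^{-1/2}\big)\|a\|,
$$
where $C_0$ does not depend on $\lambda$ or $K$. Put $\lambda_0=(4C_0)^{-2}$ and take $K\ge1/\lambda_0$.

Suppose that $\lambda\le\lambda_0$. Then $C_0(\lambda^{1/2}+K^{-1/2})\le\frac12$. Using $\psi=T^*\delta$ and (4.1), we obtain
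$$
\|P_\lambda\psi\|\le2\|J\|\,\|Q_{K\lambda}TP_\lambda T^*\delta\|
=2\|J\|\,\|TP_\lambda T^*Q_{K\lambda}\delta\|\le C\|Q_{K\lambda}\delta\|,
$$
$$
\|Q_\lambda\delta\|\le2\,\|TP_{K\lambda}JQ_\lambda\delta\|
=2\,\|Q_\lambda J^*P_{K\lambda}\psi\|\le C\|P_{K\lambda}\psi\| .
$$

Suppose that $\lambda>\lambda_0$. The left sides of the two claims are bounded above, so it suffices to bound the right sides below. If $K\lambda_0\ge2$, then $Q_{K\lambda}\delta=\delta$. Also $\|\psi\|^2\ge1/\mu(U)$, because $\int_U\psi\,d\mu=1$. By (1.2) and Proposition 2.3(b),
$$
\|P_{K\lambda}\psi\|^2\ge\frac1{\mu(U)}-\frac{\mathcal E(\psi)}{K\lambda_0}\ge\frac1{2\mu(U)}
$$
once $K$ is large enough, independently of $x$. $\square$

### 4.2 Large times

*Proof of Theorem 1.1.* By Section 1.2 we may take $k=n$. Since $H_t$ commutes with $G$, it is enough to consider $x\in B(o,R)$. The spectral theorem and the identity $e^{-t\lambda}=\int_{t\lambda}^\infty e^{-s}ds$ give
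$$
\langle H_t\psi,\psi\rangle=\int_0^\infty e^{-s}\|P_{s/t}\psi\|^2ds,\qquad
v(t)=\int_0^\infty e^{-s}\|Q_{s/t}\delta\|^2ds .
$$
So Proposition 4.1 yields $c\,v(Kt)\le\langle H_t\psi,\psi\rangle\le C\,v(t/K)$ for all $t>0$. For $t\ge1$, Proposition 2.3(c) turns this into
$$
c\,v(Kt)\le h_t(x,x)\le C\,v\big(t/(2K)\big).
$$
Lemma 3.1 now gives
$$
c\,p_{2\lceil Kt\rceil}(e,e)\le h_t(x,x)\le C\,p_{2\lceil t/(2Kb)\rceil}(e,e).
$$
Since $p_{2m}$ is nonincreasing, one large constant can serve in all four places. $\square$
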